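\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak S}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{Towers of Algebras and the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Lam and Li used dual graded graphs to prove that a tower of
algebras $\bigoplus_{n\ge0}A_n$ whose Grothendieck groups are graded
dual Hopf algebras satisfies $\dim(A_n)=r^nn!$, with $r=\dim(A_1)$.
We give a proof in a few lines. The class of the regular module $A_n$
is the $n$th power of a primitive element, so the binomial theorem
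computes its restrictions, and comparing dimensions gives the formula.
Only one of the two Hopf algebras is needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this note is the size of the algebras in a tower
$A=\bigoplus_{n\ge0}A_n$ for which induction and restriction produce
Hopf algebras, as in the work of Bergeron and Li \cite{BL}. Bergeron,
Lam and Li \cite{BLL1} determined this size by turning the Hopf
algebras into a pair of dual graded graphs and counting paths. We
obtain it by following a single module:
\[
\text{regular module}\longrightarrow
\text{power of a primitive element}\longrightarrow
\text{binomial theorem}.
\]
Section \ref{sec:def} contains the definitions and Section
\ref{sec:proof} contains the proof.

The model is the tower $\bigoplus_{n\ge0}\C\s_n$, whose Grothendieck
group is the Hopf algebra of symmetric functions \cite{Z}. There the
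regular representation of $\s_n$ corresponds to $p_1^n$, and the
coefficient $\binom nk$ of $p_1^k\ot p_1^{n-k}$ in $\Delta(p_1^n)$ is
the index of $\s_k\times\s_{n-k}$ in $\s_n$. Khovanov's tower of
nilCoxeter algebras \cite{K} behaves in the same way. We observe that
this computation uses nothing special about either example, and that it
proves the following theorem in full.

\begin{theorem}[Bergeron, Lam and Li \cite{BLL1}]\label{dimthm}
Let $A=\bigoplus_{n\ge0}A_n$ be a tower of algebras and put
$r=\dim(A_1)$. Suppose that the Grothendieck groups $G(A)$ and $K(A)$
are graded dual Hopf algebras. Then $\dim(A_n)=r^nn!$ for all $n\ge0$.
\end{theorem}

The proof in \cite{BLL1}, which is also the one in the expanded version
\cite{BLL2}, has four ingredients: a construction of dual graded graphs
due to Hivert and Nzeutchap and to Lam and Shimozono; Fomin's count of
pairs of paths \cite{F} (see also Stanley \cite{S}); an interpretation
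of path numbers as dimensions of simple and indecomposable projective
modules; and the expression of $\dim(A_n)$ in terms of those
dimensions. Gaetz \cite[Section 2]{G} proves an analogue for towers of
groups by the same route. The proof below uses none of these
ingredients, and it never decomposes a module.

The facts that we do use are elementary and have appeared in this
subject before. The identity $[A_n]=[A_1]^n$ is implicit in
\cite[Lemma 4.1]{BLL1}, as we explain in Remark \ref{rem:graphs}, and a
close $q$-analogue is taken as hypothesis (Q3) in the quantum part of
\cite{BLL2}. Crisp and Hill \cite[Proposition 3.25]{CH} use the
compatibility of regular representations with induction in their Hopf
algebras of wreath products. Our contribution is to take the coproduct
of this identity and read off dimensions. We do not know of an earlier
proof of Theorem \ref{dimthm} along these lines.

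%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From towers of algebras to Hopf algebras}\label{sec:def}

This section only fixes the meaning of the terms in Theorem
\ref{dimthm}, following \cite{BL,BLL1}. Algebras are over $\C$, and
modules are finitely generated left modules unless we say otherwise.

For a finite-dimensional algebra $B$, the abelian group $G_0(B)$ has a
generator $[M]$ for each isomorphism class of $B$-modules and a
relation $[M]=[L]+[N]$ for each exact sequence $0\to L\to M\to N\to0$.
The group $K_0(B)$ is defined in the same way from projective modules.
Dimension respects these relations, so $[M]\mapsto\dim(M)$ is a
well-defined homomorphism from either group to $\Z$.

A \emph{tower of algebras} is a graded algebra $A=\bigoplus_{n\ge0}A_n$,
with product given by maps $\rho_{m,n}\colon A_m\ot A_n\to A_{m+n}$,
that has the following properties.
\begin{enumerate}
\item Each $A_n$ is a finite-dimensional unital algebra under a product
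of its own, and $A_0\cong\C$.
\item Each $\rho_{m,n}$ is an injective unital homomorphism for these
products.
\item Through $\rho_{m,n}$, the algebra $A_{m+n}$ is projective as a
left and as a right $A_m\ot A_n$-module.
\end{enumerate}
The unit of $A_0$ is the unit of $A$, so $\rho_{0,n}$ and $\rho_{n,0}$
are the obvious identifications.

Put $G(A)=\bigoplus_nG_0(A_n)$ and $K(A)=\bigoplus_nK_0(A_n)$. Each has
a product with unit $1=[A_0]$ and a coproduct. For an $A_m$-module $M$
and an $A_n$-module $N$ they are
\[
[M][N]=\bigl[A_{m+n}\ot_{A_m\ot A_n}(M\ot N)\bigr],
\qquad
\Delta[N]=\sum_{k=0}^n\bigl[\Res^{A_n}_{A_k\ot A_{n-k}}N\bigr].
\]
In the definition of $\Delta$, the groups $G_0(A_k)\ot G_0(A_l)$ and
$G_0(A_k\ot A_l)$ are identified by $[U]\ot[V]=[U\ot V]$, and likewise
for $K_0$.

The hypothesis of Theorem \ref{dimthm} is that these operations make
$G(A)$ and $K(A)$ graded Hopf algebras, with the product of each
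adjoint to the coproduct of the other under the pairing
$\scal{[P],[M]}=\dim\Hom_{A_n}(P,M)$. In particular
\begin{equation}\label{eq:mult}
\Delta(uv)=\Delta(u)\Delta(v)\qquad\text{for all } u,v\in G(A),
\end{equation}
where tensors are multiplied by $(a\ot b)(c\ot d)=ac\ot bd$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{dimthm}}\label{sec:proof}

Let $x=[A_1]\in G(A)$ be the class of the regular $A_1$-module. For
$n\ge1$,
\[
[A_1][A_{n-1}]
=\bigl[A_n\ot_{A_1\ot A_{n-1}}(A_1\ot A_{n-1})\bigr]=[A_n],
\]
and hence $[A_n]=x^n$. The definition of $\Delta$ gives
$\Delta x=x\ot1+1\ot x$. These two summands commute, so by
\eqref{eq:mult} and the binomial theorem,
\begin{equation}\label{eq:binom}
\Delta[A_n]=(x\ot1+1\ot x)^n=\sum_{k=0}^n\binom nk\,[A_k]\ot[A_{n-k}].
\end{equation}
The component of bidegree $(1,n-1)$ of this equation is
\[
\bigl[\Res^{A_n}_{A_1\ot A_{n-1}}A_n\bigr]=n\,[A_1\ot A_{n-1}].
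\]
Restriction does not change dimension, so
$\dim(A_n)=nr\dim(A_{n-1})$. Since $\dim(A_0)=1$, it follows that
$\dim(A_n)=r^nn!$. \qed

\medskip

The proof is complete. The remarks below are not needed for it.

\begin{remark}\label{rem:one}
Regular modules are projective, so the same argument works word for
word in $K(A)$. The conclusion of Theorem \ref{dimthm} therefore holds
as soon as one of $G(A)$ and $K(A)$ is a bialgebra. The pairing and the
antipode play no role.
\end{remark}

\begin{remark}\label{rem:free}
Under the hypothesis of Theorem \ref{dimthm}, equation \eqref{eq:binom}
also shows that $A_{m+n}$ is \emph{free} of rank $c=\binom{m+n}{m}$
over $B=A_m\ot A_n$, on the left and on the right.

Indeed, \eqref{eq:binom} in $K(A)$ says that the left modules $A_{m+n}$
and $B^{\oplus c}$ have the same class in $K_0(B)$. They are then
isomorphic by the Krull--Schmidt theorem. For the right side, write a
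simple $B$-module as $V=S\ot T$. Since $\scal{[A_k],[M]}=\dim(M)$ for
every $A_k$-module $M$, duality and \eqref{eq:binom} give
\[
\dim(A_{m+n}\ot_BV)=\scal{[A_{m+n}],[S][T]}
=\scal{\Delta[A_{m+n}],[S]\ot[T]}=c\,\dim(V).
\]
For a projective right $B$-module $Q$, the number $\dim(Q\ot_BV)$ is
the multiplicity of $eB$ as a summand of $Q$, where $e$ is a primitive
idempotent with $eV\ne0$. Thus the projective right modules $A_{m+n}$
and $B^{\oplus c}$ have the same multiplicities, and they too are
isomorphic.
\end{remark}

\begin{remark}\label{rem:graphs}
The graphs of \cite{BLL1} are built from two elements
$\alpha\in K_0(A_1)$ and $\beta\in G_0(A_1)$. Their path numbers are
the coordinates of $\alpha^n$ and $\beta^n$ in the bases of
indecomposable projective and simple modules, and Fomin's theorem
evaluates $\scal{\alpha^n,\beta^n}$. The element $\alpha$ is $[A_1]$,
so one half of \cite[Lemma 4.1]{BLL1} is the identity $\alpha^n=[A_n]$
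written in coordinates. The factor $n$ in our recursion is the one in
the relation $DU^n=U^nD+nrU^{n-1}$ between up and down operators, which
underlies the path counts of \cite{F,S}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
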